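\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Adir}{{\cal A}_{\rm CP}^{\rm dir}}
\newcommand{\Amix}{{\cal A}_{\rm CP}^{\rm mix}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\boldmath Mixing-Induced CP Violation in $B^0_d\to\pi^0K_{\rm S}$ with Minimal Input on Penguins and $SU(3)$ Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The mixing-induced CP asymmetry of $B^0_d\to\pi^0K_{\rm S}$ is still central to the ``$B\to\pi K$ puzzle''. Its cleanest Standard-Model prediction, based on isospin triangles, is very sensitive to electroweak penguins. We derive an exact correlation between the two CP asymmetries of this decay that uses the $B^0_s\to\pi^+K^-$ rate in place of the $B^0_d\to\pi^0K^0$ rate. No topology is neglected. The sensitivity to electroweak penguins drops by a factor of about 50, and the theoretical error of the relevant phase by a factor of about 5. The price is one real $U$-spin-breaking parameter. We show that the six $B_{d,s}$ decays into two charged pions or kaons determine it up to second-order corrections, once their CP asymmetries are measured. First-order $SU(3)$ breaking then survives only in the isospin-$3/2$ amplitude, and we prove that symmetry alone cannot remove it completely. Present data give $\Amix(B_d\to\pi^0K_{\rm S})=-0.84\pm0.02\pm0.05$, where the second error allows for generic $SU(3)$ breaking and falls to $0.02$ with QCD-based estimates. This is $1.4\,\sigma$ from the measurement.
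\end{abstract}

\section{Introduction}\label{sec:intro}

The $B\to\pi\pi,\pi K$ decays have long served to test the Standard Model (SM) and to search for new physics in the electroweak (EW) penguin sector. Following the strategy of \cite{BFRS}, Fleischer, Recksiegel and Schwab \cite{FRS} found these modes consistent with the SM, except that the data lay well away from their prediction $\Amix(B_d\to\pi^0K_{\rm S})=-0.81\pm0.03$. Their analysis had two working assumptions:
\begin{itemize}
\item[i)] $SU(3)$ symmetry holds for the ratios of tree to penguin amplitudes, including their strong phases.
\item[ii)] Exchange and penguin annihilation topologies are negligible.
\end{itemize}
A later update, with non-factorizable $SU(3)$ breaking of 20\%, gave $0.81\pm0.06$ for the effective $\sin\phi_d$ of this channel \cite{FJV17,FJMV}. The asymmetry has also been bounded through $B^0_d\to\pi^0\pi^0$ \cite{GGR}, again in the $SU(3)$ limit. Global fits now disfavour that limit \cite{Bhat,BRV}. They describe the data well if the breaking is taken to be factorizable \cite{BRV,Fang}, but their predictions are then conditional on this ansatz.

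The method with the fewest assumptions is that of Fleischer, J\"ager, Pirjol and Zupan \cite{FJPZ}. It constructs the isospin triangles of the neutral $B\to\pi K$ modes and uses $SU(3)$ only for the $I=3/2$ amplitude. It gives $|\Amix|$ close to one, and the resulting tension persists in 2026 \cite{FJMV,Malami,RF26}. However, it depends strongly on the EW penguin amplitude and, as Gronau and Rosner stressed \cite{GR08}, on the $B^0_d\to\pi^0K^0$ branching ratio.

In this paper we remove the second dependence and suppress the first by two powers of the tree-to-penguin ratio. We do not use assumption ii). Outside the $I=3/2$ amplitude, we reduce assumption i) to two signs and one real parameter, which can itself be measured. The angle $\gamma$, extracted in \cite{FRS}, is here taken from tree decays.

Section~\ref{sec:hh} treats $B^0_d\to\pi^+\pi^-$ and its $U$-spin relatives. Section~\ref{sec:piK} derives the prediction for $B^0_d\to\pi^0K_{\rm S}$ and compares it with earlier methods, and Section~\ref{sec:concl} concludes. All numbers follow from the closed formulae given below, with linear error propagation; no fit is involved.

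\section{\boldmath $B^0_d\to\pi^+\pi^-$ and its $U$-Spin Relatives}\label{sec:hh}

\subsection{Amplitudes and Observables}

CKM unitarity allows us to write any SM amplitude as
\begin{equation}\label{amp}
A_{\bar b\to\bar s}=P+Ue^{i\gamma},\qquad
A_{\bar b\to\bar d}=\frac{Ue^{i\gamma}-\epsilon P}{\sqrt\epsilon},\qquad
\epsilon\equiv\frac{\lambda^2}{1-\lambda^2}=0.0533 .
\end{equation}
The CP-conserving quantities $U$ and $P$ depend on the channel and contain all topologies. The CP-conjugate amplitude $\bar A$ follows from $\gamma\to-\gamma$. We neglect only CKM corrections of relative order $\lambda^4$, CP violation in mixing, and $\Delta\Gamma_d$.

For each decay we define
\begin{equation}
N\equiv\frac{|A|^2+|\bar A|^2}{2},\qquad
C\equiv\Adir=\frac{|A|^2-|\bar A|^2}{2N},\qquad
\psi\equiv\arg(A\bar A^*).
\end{equation}
For a final state with CP eigenvalue $\eta_f$, the sign convention of \cite{FRS} gives
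\begin{equation}\label{Amix}
\Amix(B_q\to f)=\eta_f\sqrt{1-C^2}\,\sin(\phi_q+\psi),
\end{equation}
where $\phi_q$ is the mixing phase and $\eta_f=-1$ for $\pi^0K_{\rm S}$. It is convenient to set
\begin{equation}\label{Mt}
A=M(1+it),\qquad \bar A=M(1-it),
\end{equation}
with complex $M$ and $t$. Then $N=|M|^2(1+|t|^2)$ and
\begin{equation}\label{sphere}
C=-\frac{2\im t}{1+|t|^2},\qquad
\sqrt{1-C^2}\,e^{i\psi}=\frac{1-|t|^2+2i\re t}{1+|t|^2}.
\end{equation}
Thus $t$ carries the same information as $C$ and $\psi$. For a $\bar b\to\bar s$ decay,
\begin{equation}\label{UP}
U=\frac{Mt}{\sin\gamma},\qquad P=M(1-t\cot\gamma).
\end{equation}

The data are listed in Table~\ref{tab:data}. We use $\gamma=(66.4\pm2.8)^\circ$, as in \cite{Malami}, and $\phi_d=(45.7\pm0.7)^\circ$, $\phi_s=-2.2^\circ$, as in \cite{BRV}.

\begin{table}[t]
\centering\small
\begin{tabular}{lcccc}
\hline
Mode & BR $[10^{-6}]$ & $\Adir$ & $\Amix$ & $N$\\
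\hline
$B_d^0\to\pi^-K^+$ & $20.0\pm0.4$ & $0.0831\pm0.0031$ & & 20.0\\
$B_s^0\to\pi^+K^-$ & $6.19\pm0.74$ & $-0.224\pm0.012$ & & 6.25\\
$B^+\to\pi^+\pi^0$ & $5.31\pm0.26$ & & & 4.89\\
$B_d^0\to\pi^0K^0$ & $10.1\pm0.4$ & $0.00\pm0.08$ & $-0.64\pm0.13$ & 10.1\\
$B_d^0\to\pi^+\pi^-$ & $5.37\pm0.20$ & $-0.314\pm0.030$ & & 5.33\\
$B_s^0\to K^+K^-$ & $26.4\pm2.0$ & $0.172\pm0.031$ & $-0.139\pm0.032$ & 28.5\\
$B_d^0\to K^+K^-$ & $0.079\pm0.015$ & & & 0.080\\
\hline
\end{tabular}
\caption{The data used here, as compiled in \cite{BRV,Malami,FJV22}. The last column is the branching ratio corrected for masses, lifetimes, phase space and $\Delta\Gamma_s$, relative to $B_d^0\to\pi^-K^+$.}\label{tab:data}
\end{table}

\subsection{\boldmath The Phase of $B^0_d\to\pi^-K^+$ from $B^0_s\to\pi^+K^-$}

We label quantities of $B^0_d\to\pi^-K^+$ by the subscript ``$-$''. This decay is flavour-specific, so $\psi_-$ cannot be measured through (\ref{Amix}). Its $U$-spin partner $B^0_s\to\pi^+K^-$ has exactly the same topologies, a fact used in \cite{GR00} to determine $\gamma$. We use it to determine $\psi_-$.

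To any pair $v=(U,P)$ we assign the amplitudes it would produce with $\bar b\to\bar d$ CKM factors:
\begin{equation}
a[v]\equiv\frac{Ue^{i\gamma}-\epsilon P}{\sqrt\epsilon},\qquad
\bar a[v]\equiv\frac{Ue^{-i\gamma}-\epsilon P}{\sqrt\epsilon}.
\end{equation}
We also write $n[v]\equiv(|a|^2+|\bar a|^2)/2$ and $\Delta[v]\equiv(|a|^2-|\bar a|^2)/2$. For a $\bar b\to\bar d$ decay, $a$ and $\bar a$ are the physical amplitudes, so $n=N$ and $\Delta=NC$. For a $\bar b\to\bar s$ decay, (\ref{UP}) gives
\begin{equation}\label{as}
a=\frac{M}{\sqrt\epsilon}(kt-\epsilon+it),\qquad
\bar a=\frac{M}{\sqrt\epsilon}(kt-\epsilon-it),\qquad
k\equiv(1+\epsilon)\cot\gamma .
\end{equation}
In this case $\Delta=-NC$ and
\begin{equation}\label{ns}
\frac{\epsilon\,n}{N}=\frac{|t|^2+|kt-\epsilon|^2}{1+|t|^2}.
\end{equation}

Let us now introduce the real parameter
\begin{equation}\label{RU}
R_U^2\equiv\frac{n[v(B^0_d\to\pi^-K^+)]}{n[v(B^0_s\to\pi^+K^-)]},
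\end{equation}
which equals one in the $U$-spin limit without any dynamical assumption. Inserting (\ref{sphere}) into (\ref{ns}), we obtain
\begin{equation}\label{psim}
\sqrt{1-C_-^2}\left[(1+k^2-\epsilon^2)\cos\psi_-+2k\epsilon\sin\psi_-\right]
=1+k^2+\epsilon^2-2H,
\end{equation}
where
\begin{equation}
H\equiv\epsilon R_U^2\,\frac{N(B_s\to\pi^+K^-)}{N_-}.
\end{equation}
All $U$-spin breaking in trees, penguins and strong phases enters (\ref{psim}) through the single number $R_U$.

In factorization, with $f_K/f_\pi=1.193$ and the form-factor ratio $1.12\pm0.11$ used in \cite{FJV22},
\begin{equation}\label{RUfact}
R_U=\frac{f_K}{f_\pi}\,\frac{m_{B_d}^2-m_\pi^2}{m_{B_s}^2-m_K^2}\,
\frac{F_0^{B_d\pi}}{F_0^{B_sK}}=1.04 .
\end{equation}
Then $k=0.460$ and $H=0.01803$, and (\ref{psim}) yields
\begin{equation}\label{tm}
\psi_-=-9.9^\circ,\qquad t_-=-0.0861-0.0419\,i .
\end{equation}
The second root, $\psi_-=+14.5^\circ$, reverses the sign of the tree--penguin interference found in $B^0_d\to\pi^+\pi^-$. It also conflicts with $B^0_s\to K^+K^-$, which arises from the same quark transition as $B^0_d\to\pi^-K^+$ and has $\psi=-(6\pm2)^\circ$. We discard it.

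\subsection{\boldmath Eliminating First-Order $U$-Spin Breaking}\label{ssec:second}

The parameter $R_U$ need not be taken from theory. Consider the three $U$-spin pairs
\begin{center}
\begin{tabular}{cll}
$j$ & $\bar b\to\bar d$, with $v_j$ & $\bar b\to\bar s$, with $v_j'$\\
\hline
1 & $B^0_d\to\pi^+\pi^-$ & $B^0_s\to K^+K^-$\\
2 & $B^0_s\to\pi^+K^-$ & $B^0_d\to\pi^-K^+$\\
3 & $B^0_d\to K^+K^-$ & $B^0_s\to\pi^+\pi^-$
\end{tabular}
\end{center}
The third pair consists entirely of the topologies dropped in assumption ii). Gronau \cite{Gronau13} showed that, in general, no linear combination of the six CP rate differences vanishes through first order in $U$-spin breaking. We shall find a non-linear relation that does hold to this order. It uses two known ingredients: the amplitude triangles of this system \cite{Gronau13}, and the cancellation of first-order terms in $d\leftrightarrow s$ symmetric quantities \cite{Gronau13,GLR,GGPS}. The geometry resembles that of the isospin analysis \cite{GL}.

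Let $\xi\propto m_s-m_d$ measure the breaking at fixed $m_s+m_d$. As in any spurion analysis, we assume that the amplitudes are smooth in $\xi$. The interchange $d\leftrightarrow s$ reverses $\xi$ and maps each decay onto its partner, so that
\begin{equation}\label{reflect}
v_j'(\xi)=v_j(-\xi).
\end{equation}
A smooth function that is symmetric in $v_j$ and $v'_j$ is therefore even in $\xi$, and equals its $U$-spin limit up to ${\cal O}(\xi^2)$.

Since $d$ and $s$ have equal charges, the full Hamiltonian for $\bar b\to\bar q$, including EW penguins, is a $U$-spin doublet. Take a spectator $r$ and a final state $(u\bar l)(m\bar u)$, with $q,r,l,m\in\{d,s\}$. At $\xi=0$ the only invariants are $\delta_{ql}\delta_{rm}$ and $\delta_{qr}\delta_{lm}$. Pair 2 receives the first, pair 3 the second, and pair 1 both. Hence
\begin{equation}\label{tri}
v_2(0)=v_1(0)-v_3(0).
\end{equation}

The final states of pairs 1 and 3 are CP eigenstates. Their rates and time-dependent asymmetries fix $|a|$, $|\bar a|$ and $\arg(a\bar a^*)$, either directly or through (\ref{as}), up to the usual discrete ambiguity in (\ref{Amix}). For $j=1,3$ we form the symmetric observables
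\begin{equation}
\begin{gathered}
a_j\equiv\sqrt{|a[v_j]\,a[v_j']|},\qquad
\bar a_j\equiv\sqrt{|\bar a[v_j]\,\bar a[v_j']|},\\
n_j\equiv\tfrac12(a_j^2+\bar a_j^2),\qquad
\Delta_j\equiv\tfrac12(a_j^2-\bar a_j^2),
\end{gathered}
\end{equation}
and denote by $\vartheta_j$ the mean of the two values of $\arg(a\bar a^*)$. For pair 2, where both values of $\Delta$ are negative, we form
\begin{equation}
\Delta_2\equiv-\sqrt{\Delta[v_2]\Delta[v_2']},\qquad
n_2\equiv\sqrt{n[v_2]\,n[v_2']}=R_U\,N(B_s\to\pi^+K^-).
\end{equation}
Here $\Delta_2$ is measured, while $n_2$ contains the unknown $R_U$. All these quantities are even in $\xi$, so it suffices to relate them at $\xi=0$.

At that point we may write
\begin{equation}
a[v_3]\,a[v_1]^*=p\,e^{i(\chi+\eta)},\qquad
\bar a[v_3]\,\bar a[v_1]^*=\bar p\,e^{i(\chi-\eta)},
\end{equation}
with $p\equiv a_1a_3$, $\bar p\equiv\bar a_1\bar a_3$, $2\eta\equiv\vartheta_3-\vartheta_1$ and one unknown phase $\chi$. Since $a$ and $\bar a$ are linear in $v$, (\ref{tri}) implies
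\begin{equation}
n_2=n_1+n_3-\re(g_+e^{i\chi}),\qquad
\Delta_2=\Delta_1+\Delta_3-\re(g_-e^{i\chi}),
\end{equation}
where $g_\pm\equiv pe^{i\eta}\pm\bar pe^{-i\eta}$. The second equation gives $g_-e^{i\chi}=V\pm i\sqrt{G-V^2}$, with
\begin{equation}
V\equiv\Delta_1+\Delta_3-\Delta_2,\qquad
G\equiv|g_-|^2=p^2+\bar p^2-2p\bar p\cos2\eta .
\end{equation}
We insert this into the first equation and use $g_+g_-^*=p^2-\bar p^2-2ip\bar p\sin2\eta$. The result is
\begin{equation}\label{second}
\begin{split}
R_U\,N(B_s\to\pi^+K^-)={}&n_1+n_3-\frac{(p^2-\bar p^2)V}{G}\\
&\mp\frac{2p\bar p\sin2\eta}{G}\sqrt{G-V^2}+{\cal O}(\xi^2).
\end{split}
\end{equation}
The order of the remainder follows because the right-hand side is a smooth function of even quantities, provided that the amplitudes and $\Delta_2$ are non-zero and $G>V^2$ at $\xi=0$. Close to $G=V^2$, the square root enhances the remainder.

Up to discrete ambiguities, (\ref{second}) thus expresses $R_U$ in terms of observables. It includes all topologies and the complete first-order $U$-spin breaking, whether factorizable or not.

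\subsection{A First Look at the Data}\label{ssec:look}

The CP asymmetries of pair 3 have not been measured, so (\ref{second}) cannot yet be evaluated. We can, however, apply the triangle inequality to (\ref{tri}), once for $a$ and once for $\bar a$, and add the squares:
\begin{equation}\label{ineq}
\left(a_1-\sqrt{n_2+\Delta_2}\right)^2+\left(\bar a_1-\sqrt{n_2-\Delta_2}\right)^2
\le 2n_3+{\cal O}(\xi^2).
\end{equation}
This takes the place of the relation between the direct CP asymmetries of $B^0_d\to\pi^+\pi^-$ and $B^0_d\to\pi^-K^+$ used in \cite{FRS}, once annihilation and first-order breaking are admitted.

For $B^0_s\to K^+K^-$, (\ref{as}) gives $|a|^2=4.5$ and $|\bar a|^2=14.3$. It follows that $a_1=2.01$ and $\bar a_1=3.16$, while $\Delta_2=-1.53$. If we approximate the small quantity $n_3$ by $N(B_d\to K^+K^-)$, the right-hand side of (\ref{ineq}) is $0.16$. The left-hand side has a minimum of $0.155$ at $n_2\simeq6.6$, i.e.\ at
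\begin{equation}
R_U\simeq1.06 ,
\end{equation}
in agreement with (\ref{RUfact}). The near saturation may be accidental, and the experimental errors alone amount to almost 20\% in $R_U$. We therefore regard this value only as a consistency check.

\section{\boldmath The $B\to\pi K$ System}\label{sec:piK}

\subsection{\boldmath An Exact Correlation for $B^0_d\to\pi^0K_{\rm S}$}

Let $A_0\equiv-\sqrt2A(B^0_d\to\pi^0K^0)$. Its difference from $A_-$ is the $I=3/2$ amplitude \cite{NQ}:
\begin{equation}\label{iso}
A_0-A_-={\cal T}\left(e^{i\gamma}-\hat q\right).
\end{equation}
We take (\ref{iso}) as the definition of the complex numbers ${\cal T}=U_0-U_-$ and $\hat q=(P_--P_0)/{\cal T}$, so that they also absorb isospin breaking. The $SU(3)$ input is the same as in \cite{FJPZ,FJMV,Malami}:
\begin{equation}\label{SU3}
|{\cal T}|^2=2\epsilon R_{T+C}^2\,N(B^+\to\pi^+\pi^0),\qquad \hat q=0.69\,R_q .
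\end{equation}
These relations go back to \cite{GRL} and \cite{NR}. The factors $R_{T+C}$ and $R_q$ describe the symmetry breaking.\footnote{With our definitions, $R_{T+C}$ also absorbs percent-level EW penguin and isospin-breaking terms. These should be included when it is calculated to that precision.}

Equation (\ref{iso}) and its CP conjugate give
\begin{equation}
M_0=M_-(1+\kappa s),\qquad M_0t_0=M_-(t_-+s),
\end{equation}
where
\begin{equation}
s\equiv\frac{{\cal T}\sin\gamma}{M_-},\qquad
\kappa\equiv\frac{\cos\gamma-\hat q}{\sin\gamma}.
\end{equation}
Dividing the two equations, we find $t_0-t_-=s(1-\kappa t_0)$. The strong phase of $s$ drops out when we take the modulus:
\begin{equation}\label{circle}
\boxed{\;|t_0-t_-|=\sigma\,|1-\kappa t_0|\;}
\end{equation}
with
\begin{equation}\label{sigma}
\sigma^2\equiv|s|^2=2\epsilon R_{T+C}^2\sin^2\gamma\,(1+|t_-|^2)\,
\frac{N(B^+\to\pi^+\pi^0)}{N_-}.
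\end{equation}
Thus $t_0$ lies on a circle. No expansion has been made, and the $B^0_d\to\pi^0K^0$ rate does not appear. The EW penguin parameter enters only through the product $\kappa t_0$, which is about 3\% in the SM.

To return to observables, we square (\ref{circle}), divide by $1+|t_0|^2$ and use (\ref{sphere}):
\begin{equation}\label{master}
\sqrt{1-C_0^2}\left[b_+\cos\psi_0+2\re w\,\sin\psi_0\right]=b_-+2C_0\im w,
\end{equation}
where
\begin{equation}
b_\pm\equiv1-\sigma^2|\kappa|^2\pm(\sigma^2-|t_-|^2),\qquad
w\equiv t_--\sigma^2\kappa^* .
\end{equation}
Equations (\ref{Amix}), (\ref{psim}) and (\ref{master}) give the mixing-induced asymmetry of $B^0_d\to\pi^0K_{\rm S}$ as a function of the direct one.

At lowest order, $t_0=t_-+s$. The real part of this equation is the known expansion \cite{FJV17,FJMV}
\begin{equation}\label{LO}
\psi_0\simeq2\sin\gamma\,(r_{\rm c}\cos\delta_{\rm c}-r\cos\delta),
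\end{equation}
whose four hadronic parameters were taken from $B\to\pi\pi$ under assumptions i) and ii). In (\ref{master}), the direct CP asymmetries of the $B\to\pi K$ modes supply the strong phases instead, and the two moduli $R_{T+C}$ and $R_U$ replace those four parameters.

\subsection{Standard-Model Prediction}

With $R_{T+C}=1.22$ \cite{FJPZ}, $R_q=1$ and (\ref{tm}), we have
\begin{equation}
\begin{gathered}
\sigma=0.1814,\qquad \kappa=-0.316,\qquad w=-0.0757-0.0419\,i,\\
b_+=1.0205,\qquad b_-=0.9730 .
\end{gathered}
\end{equation}
The two roots of (\ref{master}) differ in the sign of $\re s$. As in \cite{FJPZ}, we choose $\re s>0$, in accordance with the value $\delta_{\rm c}=(1\pm21)^\circ$ obtained from $B\to\pi\pi$ \cite{Malami}.\footnote{For $C_0=0$, the other root is $\psi_0=-28^\circ$. The discarded root of (\ref{psim}) would give $+36^\circ$ or $-5^\circ$. The last value matches the central value of the data, but requires both signs to be reversed.} The correlation is then
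\begin{center}
\begin{tabular}{c|ccccc}
$\Adir$ & $-0.16$ & $-0.08$ & $0$ & $0.08$ & $0.16$\\
\hline
$\psi_0$ & $5.9^\circ$ & $9.3^\circ$ & $11.0^\circ$ & $11.6^\circ$ & $11.1^\circ$\\
$\Amix$ & $-0.774$ & $-0.816$ & $-0.836$ & $-0.838$ & $-0.826$
\end{tabular}
\end{center}
The magnitude of the asymmetry exceeds $\sin\phi_d=0.72$ throughout this range. To obtain $\psi_0=0$ at $C_0=0$ we would need $\sigma=|t_-|$, i.e.\ $R_{T+C}=0.64$.

\subsection{Electroweak Penguin Effects}

The weak dependence on $\hat q$ is not restricted to small variations. For $C_0=0$, the variable $t_0=x=\tan(\psi_0/2)$ is real and positive. If $|\kappa|\le1$, then (\ref{circle}) implies
\begin{equation}
\sigma(1-x)\le|x-t_-|\le\sigma(1+x).
\end{equation}
Both functions $|x-t_-|\pm\sigma x$ increase for $x>0$, because the slope of $|x-t_-|$ is at least $|\re t_-|/|t_-|\simeq0.9>\sigma$. The extreme values of $x$ are therefore reached at $\kappa=\pm1$, which gives
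\begin{equation}
8.7^\circ\le\psi_0\le12.7^\circ,\qquad 0.81\le-\Amix\le0.85
\end{equation}
for central values of the other inputs. This covers every complex $\hat q$ with $|\hat q-0.40|\le0.91$. It includes vanishing EW penguins as well as almost twice their SM strength.

Let us now compare with the triangle construction of \cite{FJPZ}. In our variables it also uses (\ref{circle}), but replaces (\ref{psim}) by the measured ratio
\begin{equation}\label{Rn}
R_{\rm n}\equiv\frac{N_-}{N_0}
=\frac{|1-\kappa t_0|^2}{|1-\kappa t_-|^2}\,\frac{1+|t_-|^2}{1+|t_0|^2},
\end{equation}
which follows from $M_0/M_-=(1-\kappa t_-)/(1-\kappa t_0)$. We differentiate (\ref{psim}), (\ref{circle}) and (\ref{Rn}) at the above solution with $C_0=0$. For real $\kappa$ and angles in radians,
\begin{align}
d\psi_-&=-0.283\,d\ln R_U,\label{d1}\\
d\psi_0&=1.043\,d\psi_-+0.404\,d\ln R_{T+C}-0.038\,d\kappa,\label{d2}\\
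d\ln R_{\rm n}&=-0.413\,d\psi_-+0.214\,d\psi_0-0.362\,d\kappa.\label{d3}
\end{align}
Eliminating $d\psi_-$ from (\ref{d2}) with (\ref{d1}) or with (\ref{d3}), we obtain
\begin{align}
d\psi_0\big|_{\rm new}&=-0.30\,d\ln R_U+0.40\,d\ln R_{T+C}-0.038\,d\kappa,\label{dnew}\\
d\psi_0\big|_{\rm triangles}&=-5.5\,d\ln R_{\rm n}+0.88\,d\ln R_{T+C}-2.07\,d\kappa.\label{dold}
\end{align}
The coefficient of $d\kappa$ is about 50 times smaller in (\ref{dnew}). There it is approximately $-2\sigma t_0$, of second order in the tree-to-penguin ratio. In (\ref{dold}) it is of order one, because the phase of $e^{i\gamma}-\hat q$ sets the relative orientation of the two triangles.

The same suppression protects the prediction against isospin breaking. A 1\% difference between the QCD penguin amplitudes of the two neutral modes changes $\hat q$ by up to $0.01|P_-/{\cal T}|=0.05$. This moves the triangle result by $7^\circ$, but that of (\ref{master}) by only $0.1^\circ$.

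Since we have not used (\ref{Rn}), it provides a separate test. For real $\hat q$, the measured $R_{\rm n}=0.990\pm0.044$ gives $\kappa=0.03\pm0.13$, or
\begin{equation}
\hat q=0.37\pm0.13,
\end{equation}
to be compared with $0.69\pm0.21$ for $R_q=1\pm0.3$. The triangle construction converts this mild deviation in a CP-averaged rate into a large shift of $\psi_0$. That is why it yields $|\Amix|\simeq1$.

\subsection{\boldmath Sensitivity to $SU(3)$-Breaking Effects}

We consider three scenarios for the theoretical inputs:
\begin{itemize}
\item[I.] {\it Generic breaking.} We take $\delta R_{T+C}=0.2$ and $\delta R_q=0.3$, as in \cite{FJPZ,FJMV}, and a 20\% error on $R_U$.

\item[II.] {\it QCD-based estimates.} We keep $\delta R_q=0.3$ and take $\delta R_{T+C}=0.03$. This covers both the sum-rule value $1.21\pm0.015$ quoted in \cite{FJMV} and the QCD factorization value $1.23^{+0.02}_{-0.03}$ of \cite{FJPZ}. For $R_U$, we use $\epsilon n=|U|^2+\epsilon^2|P|^2-2\epsilon\re(UP^*)\cos\gamma$. At the point (\ref{tm}), breaking in $\ln|U|$, $\ln|P|$ and their relative phase enters $\ln R_U$ with weights $0.72$, $0.28$ and $0.05$. We assign non-factorizable errors of 7\%, 20\% and $20^\circ$, the first being the estimate made in \cite{FJV22} for pair 1. Together with 10\% from the form factors, this gives 13\%.

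\item[III.] {\it Future benchmark.} We take $\delta R_{T+C}=0.02$ and $\delta R_q=0.05$, as in \cite{FJMV}, and $R_U$ from (\ref{second}) with an error of $(20\%)^2=4\%$. This last number is a power-counting estimate. It could be larger if the near saturation seen in Subsection~\ref{ssec:look} places the data close to $G=V^2$.
\end{itemize}

\begin{table}[t]
\centering
\begin{tabular}{l|cc|ccc}
\hline
 & \multicolumn{2}{c|}{Triangles} & \multicolumn{3}{c}{Eq.~(\ref{master})}\\
Source & I & III & I & II & III\\
\hline
$R_q$ & 27 & 4.5 & 0.5 & 0.5 & 0.1\\
$R_{T+C}$ & 8.2 & 0.8 & 3.8 & 0.6 & 0.4\\
$R_U$ & -- & -- & 3.4 & 2.2 & 0.7\\
Sum in quadrature & 28 & 4.5 & 5.1 & 2.3 & 0.8\\
\hline
1\% isospin breaking in $P$ & \multicolumn{2}{c|}{6.8} & \multicolumn{3}{c}{0.1}\\
Present branching ratios & \multicolumn{2}{c|}{14} & \multicolumn{3}{c}{1.2}\\
Present error of $\gamma$ & \multicolumn{2}{c|}{6.1} & \multicolumn{3}{c}{0.1}\\
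\hline
\end{tabular}
\caption{Linearized errors of $\psi_0$ in degrees. Both methods are evaluated for the same amplitudes, with $C_0=0$ and $\psi_0=11.0^\circ$.}\label{tab:err}
\end{table}

The resulting errors are shown in Table~\ref{tab:err}. We compare phases because the sine in (\ref{Amix}) is almost stationary at the central value of \cite{FJPZ}. The $R_q$ error quoted there, from $0.99$ down to $0.88$, corresponds to about $20^\circ$, similar in size to our entry. In scenarios I and III the theoretical error is reduced by a factor of more than five. In scenario II it is already half the future benchmark error of the triangle method.

Including the errors of $C_0$ and $\phi_d$, we arrive at
\begin{equation}\label{final}
\Amix(B_d\to\pi^0K_{\rm S})\big|_{\rm SM}=-0.84\pm0.02\big|_{\rm exp}
\begin{cases}\pm0.05\big|_{\rm th}&\text{(I)}\\[2pt] \pm0.02\big|_{\rm th}&\text{(II).}\end{cases}
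\end{equation}
In scenario I this is $1.4\,\sigma$ from the measured $-0.64\pm0.13$. In scenario III the theoretical error would be below $0.01$.

In scenario I, our error is no smaller than those obtained with assumptions i) and ii). For instance, (\ref{LO}) with the parameters of \cite{Malami} gives $\psi_0=(9\pm4)^\circ$. That error, however, does not cover the neglected topologies, for which effects of 20--30\% have been inferred \cite{FJV22}. It also rests on assumed ranges for the breaking in $r$, $r_{\rm c}$ and both strong phases. In (\ref{master}) nothing is neglected, and $R_U$ can be measured through (\ref{second}).

Finally, one may ask whether further $B\to\pi\pi,\pi K,K\bar K$ data could eliminate the remaining first-order input as well. Symmetry alone cannot achieve this. Contracting the spurion ${\rm diag}(0,0,1)$ with the index $q$ of the $\bar b\to\bar q$ Hamiltonian reproduces that Hamiltonian for $q=s$ and gives zero for $q=d$. Every $SU(3)$ invariant therefore has a first-order partner that acts only in $\bar b\to\bar s$ decays.

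Among the final states with pions and kaons, the partner of the colour-suppressed tree affects only $\pi^0K^0$ and $\pi^0K^+$. The partner of the annihilation amplitude affects only $\pi^+K^0$ and $\pi^0K^+$. Both occur in $U$ and, through the EW penguin operators, in $P$. Hence $A_0$ and $A_+\equiv-A(B^+\to\pi^+K^0)$ can be shifted freely at first order, with their CP conjugates fixed. The only other amplitude that changes is
\begin{equation}
A_{\rm c}\equiv\sqrt2A(B^+\to\pi^0K^+)=A_++A_--A_0 .
\end{equation}
If we rotate $A_0$ and $A_+$ by small phases $\theta$ and $\theta'$, then
\begin{equation}
\delta|A_{\rm c}|^2=2\theta\im(A_{\rm c}^*A_0)-2\theta'\im(A_{\rm c}^*A_+).
\end{equation}
Unless $A_{\rm c}$ and $A_+$ happen to be parallel, $\theta'$ can be chosen to make this vanish. The phase $\psi_0$ then changes by $\theta$, while every other observable stays fixed. Any prediction of $\psi_0$ from these decays thus needs some input on first-order $SU(3)$ breaking. Once (\ref{second}) is used, the only numerically relevant such input in our method is the real number $R_{T+C}$.

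\section{Conclusions and Outlook}\label{sec:concl}

We have obtained a SM prediction for mixing-induced CP violation in $B^0_d\to\pi^0K_{\rm S}$ that neglects no topology and hardly depends on the size of the EW penguins. For the decays into two charged mesons, the results are as follows:
\begin{itemize}
\item The $B^0_s\to\pi^+K^-$ rate fixes the unobservable phase of $B^0_d\to\pi^-K^+$ in terms of one real parameter $R_U$.
\item Equation (\ref{second}) determines $R_U$ from data up to second-order $U$-spin breaking, with exchange and penguin annihilation included. Present data are consistent with the associated inequality (\ref{ineq}).
\end{itemize}
For the $B\to\pi K$ system, we find:
\begin{itemize}
\item The CP asymmetries of $B^0_d\to\pi^0K_{\rm S}$ obey the exact correlation (\ref{master}). Compared with the isospin triangles, it is about 50 times less sensitive to EW penguins and to isospin breaking in the QCD penguins. The theoretical error of the phase is about five times smaller.
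\item The prediction (\ref{final}) is compatible with the measurement. The larger tension found with the triangles originates in $R_{\rm n}$ and the EW penguin strength.
\item Some first-order $SU(3)$ input is unavoidable. Here it can be confined to the $I=3/2$ amplitude.
\end{itemize}
Our numerical prediction still relies on an estimate of $R_U$. To replace it by (\ref{second}), the CP asymmetries of $B^0_d\to K^+K^-$ and $B^0_s\to\pi^+\pi^-$ must be measured, and the data on $B^0_s\to K^+K^-$ and $B^0_s\to\pi^+K^-$ improved. These LHCb measurements could provide a percent-level SM reference for $B^0_d\to\pi^0K_{\rm S}$ at Belle II.

\end{document}
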